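\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\n}{\mathbf n}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathcal F}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{{\mathbb C}{\mathbb P}}
\newcommand{\del}{\partial}
\newcommand{\x}{\times}
\newcommand{\xist}{{\overline\xi_0}}

\begin{document}

\title{Equivariant Symplectic Fillings of Lens Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 57R17; Secondary 53D35, 57S17}

\begin{abstract}
A theorem of Lisca lists the symplectic fillings of a lens space $L(p,q)$ with its standard contact structure. We classify the fillings together with their symmetries. For all $p$ and $q$, and every compact group $G$ of isometries of $L(p,q)$ preserving the contact planes, we determine all symplectic fillings with an extension of the $G$--action, up to equivariant blowup and deformation relative to the boundary. Anti--symplectic symmetries are included. The answer is expressed by invariant configurations of points in $\R^3$, and for trivial $G$ it is Lisca's list. In particular we obtain:
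\begin{enumerate}
\item[(a)] a divisibility criterion for a diagonal action to extend over a given filling, and the exact number of extensions;
\item[(b)] the exact number of minimal real symplectic fillings of $L(p,q)$ with its complex conjugation.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A symmetry of a contact three--manifold need not extend over a given symplectic filling, and when it does it may extend in several ways. Knowing the extensions is the first step in any symplectic cut--and--paste construction that respects a group action or a real structure. We solve this problem for the linear symmetries of lens spaces.

Let $p>q\geq1$ be coprime, let $G_{p,q}=\{\operatorname{diag}(\zeta,\zeta^q)\ |\ \zeta^p=1\}$, and put $V=\C^2/G_{p,q}$. Write $r=|(z_1,z_2)|$ for the radius on $V$. The complex tangencies of $L(p,q)=\{r=1\}$ form the standard contact structure $\xist$. By a \emph{symplectic filling} we mean a compact connected symplectic four--manifold $(W,\om)$ with oriented boundary $L(p,q)$ and $\om|_\xist>0$. It is \emph{minimal} if it contains no symplectic $(-1)$--sphere. Extending work of Eliashberg~\cite{El} and McDuff~\cite{McD}, Lisca defined a finite set $\bZ_{p,q}$ of integer tuples and handlebodies $W_{p,q}(\n)$, recalled in Section~\ref{s:results}, and proved the following.

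\begin{thm}[\cite{Li1,Li2}]\label{t:lisca}
The four--manifolds underlying symplectic fillings of $(L(p,q),\xist)$ are the $W_{p,q}(\n)$, $\n\in\bZ_{p,q}$, and their blowups.
\end{thm}

Bhupal and Ono~\cite{BO} refined diffeomorphism to symplectic deformation. N\'emethi and Popescu-Pampu~\cite{NP} identified the $W_{p,q}(\n)$ with the Milnor fibers of $V$. Etnyre--Roy~\cite{ER} and Christian--Li~\cite{CL} treated the other tight contact structures. These results do not involve group actions.

In the equivariant setting, Chen~\cite{Che} linearized symplectic cyclic actions on $\R^4$ which are free and linear at infinity, and Chen, Li and Wu~\cite{CLW} studied finite symplectic actions on closed rational surfaces. Anti--symplectic involutions were studied on fillings of the sphere by Kim--Kwon~\cite{KK} and on the quadric by Kim--Moon~\cite{KM}. For real tight lens spaces see Onaran--\"Ozt\"urk~\cite{OO}. We know of no earlier equivariant classification of the fillings of general lens spaces.

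Let $c$ be complex conjugation on $\C^2$. Let $\widehat N_{p,q}$ be the normalizer of $G_{p,q}$ in $U(2)\cup U(2)c$, divided by $G_{p,q}$. This is the group of all isometries of $L(p,q)$ preserving the plane field $\xist$. Set $\ep(g)=1$ if $g$ is holomorphic on $V$, and $\ep(g)=-1$ otherwise.

\begin{defi}
Let $G\subset\widehat N_{p,q}$ be a closed subgroup. A \emph{$G$--filling} is a symplectic filling $(W,\om)$ of $(L(p,q),\xist)$ with a smooth action of $G$ which extends the action on the boundary and satisfies $g^*\om=\ep(g)\om$. Two $G$--fillings are \emph{equivalent} if, after an equivariant diffeomorphism which is the identity on the boundary, their symplectic forms are joined by a path of forms defining $G$--fillings.
\end{defi}

We classify $G$--fillings up to equivalence for all $p$, $q$ and $G$. Nothing further is assumed about the action in the interior of $W$. The action on the boundary is linear by definition. We do not consider other boundary actions or other contact structures.

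\section{Equivariant fillings of $(L(p,q),\xist)$}\label{s:results}

Write $p/(p-q)=[b_1,\ldots,b_k]=b_1-1/(b_2-\cdots)$ with all $b_i\geq2$. A \emph{blowup} of a tuple of integers inserts an entry $1$, possibly at an end, and adds $1$ to its neighbors. A \emph{zero tuple} is a tuple obtained from $(0)$ by blowups. The set $\bZ_{p,q}$ consists of the zero tuples $\n=(n_1,\ldots,n_k)$ with $n_i\leq b_i$ for all $i$. Surgery on a chain of unknots with framings $n_i$ gives $S^1\x S^2$. The manifold $W_{p,q}(\n)$ is $S^1\x D^3$ with $(-1)$--framed $2$--handles attached along $b_i-n_i$ meridians of the $i$--th unknot, for every $i$.

For a zero tuple define
\[
\al_0=0,\qquad \al_1=1,\qquad \al_{i+1}=n_i\al_i-\al_{i-1}.
\]
A blowup does not change the numbers $\al_i$ of the old entries. The new entry has $\al=1$ if it is inserted at an end, and $\al>1$ otherwise.

\begin{defi}
A \emph{configuration} is a $k$--tuple $P=(P_1,\ldots,P_k)$ of finite subsets of $\C\x\R$ such that
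\begin{enumerate}
\item $\n(P)=(b_1-|P_1|,\ldots,b_k-|P_k|)$ is a zero tuple;
\item $P_i\subset\C^*\x\R$ whenever $\al_i>1$ for this tuple.
\end{enumerate}
Let $\PP_{p,q}$ be the manifold of all configurations. It has one connected component for each element of $\bZ_{p,q}$.
\end{defi}

Let $N_{p,q}\subset\widehat N_{p,q}$ be the subgroup preserving the union of the two coordinate axes. \emph{If $q\neq1$ then $N_{p,q}=\widehat N_{p,q}$}, because the axes are the eigenspaces of $G_{p,q}$. The group $N_{p,q}$ is generated by the diagonal torus $T$, by $c$ and, if $q^2\equiv1\bmod p$, by $s(z_1,z_2)=(z_2,z_1)$. The coordinate ring of $V$ is generated by the monomials $u_0,\ldots,u_{k+1}$ given by
\[
u_0=z_1^p,\qquad u_1=z_1^{p-q}z_2,\qquad u_{i-1}u_{i+1}=u_i^{b_i}.
\]
When $s$ is defined, $u_i\circ s=u_{k+1-i}$. Writing $(u,h)_i$ for a point of $P_i$, we let $N_{p,q}$ act on $\PP_{p,q}$ by
\[
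t(u,h)_i=(u_i(t)u,h)_i,\qquad c(u,h)_i=(\bar u,h)_i,\qquad s(u,h)_i=(u,-h)_{k+1-i},
\]
where $t\in T$. Our main result is the following.

\begin{thm}\label{t:main}
Let $G\subset N_{p,q}$ be a closed subgroup, and let $\PP^G_{p,q}$ be the space of $G$--invariant configurations.
\begin{enumerate}
\item[(a)] Each $P\in\PP_{p,q}^G$ determines, up to equivalence, a minimal $G$--filling $W(P)$. Its underlying manifold is $W_{p,q}(\n(P))$.
\item[(b)] Every $G$--filling is an equivariant blowup of a minimal one, and every minimal $G$--filling is equivalent to some $W(P)$.
\item[(c)] $W(P)$ and $W(P')$ are equivalent if and only if $P$ and $P'$ lie in the same connected component of $\PP_{p,q}^G$.
\end{enumerate}
\end{thm}

The space $L(p,1)$ has further symmetry groups, such as the polyhedral ones. The next theorem covers them.

\begin{thm}\label{t:q1}
Let $G\subset\widehat N_{p,1}$ be closed, with preimage $\widetilde G\subset U(2)\cup U(2)c$. Let $g\in U(2)$ act on $\C\x\R$ by $(u,h)\mapsto(u\det g,h)$, and $c$ by $(u,h)\mapsto(\bar u,h)$. Every $G$--filling is an equivariant blowup of a minimal one. The equivalence classes of minimal $G$--fillings correspond bijectively to the characters $\delta\colon\widetilde G\to\{\pm1\}$ by which $\widetilde G$ acts on some real line of $\C\x\R$.
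\end{thm}

The trivial character gives the disk bundle of Euler class $-p$ with its linear action. Other characters occur only for $p=2$ and $p=4$.

The shape of Theorem~\ref{t:main} is suggested by deformation theory, although the proof does not use it. By~\cite{KSB,Chr,St}, the smoothing of $V$ indexed by $\n$ comes from a partial resolution whose singular points are quotients of $xy=z^{\al_i(b_i-n_i)}$ by cyclic groups of order $\al_i$. Smoothings and resolutions of $xy=z^d$ are parametrized, after Gibbons and Hawking~\cite{GH}, by $d$ points in $\R^3$. The theorem says that these local models account for all symplectic group actions, with no identifications between them.

\section{Examples}\label{s:examples}

In each example we count the components of $\PP^G_{p,q}$. We write $d_i=b_i-n_i$.

\medskip\noindent\textbf{First Example.}
Let $G\subset T$, and let $o_i\leq\infty$ be the order of the group $u_i(G)$. If $o_i>1$, an invariant set $P_i$ consists of points on the axis $\{0\}\x\R$ and of orbits of size $o_i$. Hence \emph{there is a minimal $G$--filling with tuple $\n$ if and only if $o_i$ divides $d_i$ for every $i$ with $\al_i>1$}, where $\infty$ divides only $0$. The number of such fillings is then
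\[
\prod_{\al_i=1,\ 1<o_i<\infty}\left(1+\lfloor d_i/o_i\rfloor\right).
\]

\medskip\noindent\textbf{Second Example.}
Let $G=\{1,c\}$, so that a $G$--filling is a filling with an anti--symplectic involution. The points of $P_i$ come in conjugate pairs or lie on the plane $\R\x\R$. If $\al_i>1$, the removed axis cuts this plane in two. Therefore \emph{the number of minimal real fillings of $(L(p,q),\xist,c)$ is}
\[
\sum_{\n\in\bZ_{p,q}}\ \prod_{\al_i=1}\left(1+\left\lfloor\frac{d_i}2\right\rfloor\right)\prod_{\al_i>1}\left\lfloor\frac{(d_i+2)^2}4\right\rfloor .
\]
For $L(4,1)$ the tuples $(1,2,1)$ and $(2,1,2)$ contribute $1+2$. This agrees with the three characters of Theorem~\ref{t:q1}.

\medskip\noindent\textbf{Third Example.}
For $L(n^2,n-1)$ we have $k=n+1$ and $(b_i)=(2,\ldots,2,n)$. The tuple $(2,\ldots,2,1,n)$ gives the rational homology ball of the rational blowdown construction. A configuration is a single point of $\C^*\x\R$, of index $n$, and $u_n=(z_1z_2)^n$. Thus the action of $G\subset N_{p,q}$ extends to a $G$--filling with this tuple exactly when $G$ preserves a nonzero level set of $(z_1z_2)^n$. There is then one extension if $\ep$ is trivial on $G$, and there are two otherwise.

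\section{The proof of Theorem~\ref{t:main}}\label{s:proof}

Following McDuff and Lisca, we close up a filling with a chain of spheres. Lisca's chain is not preserved by $s$, so we use a longer one. We deform the closed manifold to a ruled projective surface, and describe that surface by blowups on the chain. The positions and areas of the blowups form the configuration. The description by blowups, and the word ``feather'', are adapted from work of Flenner, Kaliman and Zaidenberg on affine surfaces~\cite{FKZ1,FKZ2}.

\medskip\noindent\textbf{Conventions.}
A form of positive degree or an almost complex structure is \emph{invariant} if each $g\in G$ multiplies it by $\ep(g)$. We let $g$ act on $H_2$ by $\ep(g)g_*$. If $\om$ tames $J$ and $J'$, it also tames S\'evennec's interpolation (see~\cite{MNW})
\begin{equation}\label{e:cayley}
J(1+tQ)(1-tQ)^{-1},\qquad Q=(J'+J)^{-1}(J'-J),\quad 0\leq t\leq 1.
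\end{equation}
Here $t$ may be an invariant function. The interpolation respects invariance, and it preserves every subspace preserved by both $J$ and $J'$.

Let $G_0\subset G$ be the subgroup preserving each axis. If $G=G_0$, put $m=1$. If $G\neq G_0$, then $(b_i)$ is symmetric, and we arrange that $k$ is odd and put $m=(k+1)/2$. To do so when $k$ is even, blow up $(b_i)$ in the middle and insert the monomial $u_{k/2}u_{k/2+1}$. This does not change $\PP_{p,q}$, since the new set $P_m$ must be empty. When $G\neq G_0$, every construction made on one side of the index $m$ is also made, by symmetry, on the other.

Zero tuples correspond to triangulations of a polygon~\cite{St}. In particular, blowing down any entry $1$ gives a zero tuple, and a zero tuple other than $(0)$ has an entry $1$ which is not its first entry. Moreover, \emph{a symmetric zero tuple of odd length other than $(0)$ and $(2,1,2)$ has an entry $1$ away from the middle}. Otherwise, blow down the middle entry. Only the two middle entries of the result can equal $1$, so both do, and the result is $(1,1)$.

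\medskip\noindent\textbf{Capped fillings.}
Two consecutive $u_i$ form a basis of the lattice of Laurent monomials on $V$. Define $\rho_0,\ldots,\rho_{k+1}$ in the dual lattice by $\rho_i(u_i)=0$ and $\rho_i(u_{i\pm1})=\mp1$. The cone of $V$ is spanned by $\rho_{k+1}$ and $-\rho_0$. Take the projective toric surface with rays $\pm\rho_i$, and minimally resolve its singular point outside $V$. Call the result $(Y,J_Y)$. The group $G$ and the radial dilations of $V$ act on $Y$.

The curve $D=Y\setminus V$ is a chain of spheres and is the support of an effective ample divisor. Let $C_i$ and $C_i'$ be the curves with rays $\rho_i$ and $-\rho_i$. For $1\leq i\leq k$ both have square $-b_i$. The ruling $u_m\colon Y\to\CP^1$ has sections $S=C_m$ and $S'=C_m'$, and
\[
D=A\cup S\cup F_\infty\cup S'\cup A',\qquad A=\bigcup_{m<i\leq k}C_i,\quad A'=\bigcup_{1\leq i<m}C'_i,
\]
where $F_\infty$ is the fiber over $\infty$. We call $A,A'$ the \emph{tails} and $S\cup A$, $S'\cup A'$ the \emph{arms}. The elements of $G\setminus G_0$ exchange the arms. Along an arm, ``inner'' means toward $F_\infty$.

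\begin{defi}
A \emph{frame} on a closed connected $G$--manifold $X^4$ is the germ along $D$ of an equivariant open embedding $\phi\colon(Y,D)\to X$. We identify $D$ with its image. An invariant almost complex structure $J$ is \emph{adapted} if the oriented components of $D$ are $J$--holomorphic, and $\phi^*J=J_Y$ near $F_\infty$ and at the nodes of $D$. A \emph{capped filling} consists of $X$, $\phi$, an adapted $J$, and an invariant symplectic form $\om$ taming $J$. A \emph{deformation} is a smooth path of such data.
\end{defi}

\begin{lem}\label{l:cap}
\begin{enumerate}
\item[(a)] Removing $D\cup\{r>R\}$ from a capped filling gives, for large $R$, a $G$--filling. Its equivalence class is independent of $R$ and is unchanged by deformations.
\item[(b)] Every $G$--filling $W$ extends to a capped filling
\[
\widehat W=W\cup\{r\geq1\}\cup D
\]
in which $\om$ tames $J_Y$ on $\{r\geq1\}\cup D$. Up to deformation, $\widehat W$ depends only on the equivalence class of $W$.
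\end{enumerate}
\end{lem}

\begin{proof}
(a) The contact planes on the level sets of $r$ are the kernels of
\[
\del\log r^2=\sum_j\frac{|z_j|^2}{r^2}\,\frac{dz_j}{z_j}.
\]
Near a smooth point of $D$ take toric coordinates with $D=\{x_1=0\}$. Each $|z_j|$ is a product of powers of $|x_1|$ and $|x_2|$. So the coefficient of $dx_1/x_1$ has a negative limit at the point, while that of $dx_2$ is bounded. (If $x_2=0$ at the point, then $\{x_2=0\}$ is an axis $\{z_j=0\}$, only this $z_j$ involves $x_2$, and $|z_j|/r\leq|x_2|$.) Hence the contact planes converge to $TD$ there. At a node their limits are complex lines. The form $\om$ is positive on all these limits, and (a) follows by compactness.

(b) Choose an equivariant collar identifying a neighborhood of $\del W$ with $\{1-\delta<r\leq1\}$. That $\om$ tames $J_Y$ along $\del W$ is a convex condition on the outward vector field $\del_r$. It holds if $\del_r$ is long and $\om$--orthogonal to $\xist$. Glue by such a collar. On the collar $\om=d\lambda$ with $\lambda$ invariant, and we extend $\lambda$ invariantly, with support in $\{r<2\}$.

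Since $D$ supports an ample divisor, there is an invariant exhausting potential on $V\setminus\{0\}$ for a K\"ahler form on $Y\setminus\{0\}$. Patch it, by a regularized maximum, with a function of $r$ which vanishes for $r\leq1$ and is strictly plurisubharmonic for $r>1$. This gives a closed invariant $(1,1)$--form $\eta$ which is zero on $\{r\leq1\}$ and positive on the rest of $Y$. For large $t$ the form $d\lambda+t\eta$ extends $\om$ and tames $J_Y$. Choose a tame invariant $J$ equal to $J_Y$ near $\{r\geq1\}\cup D$.

The construction works in families. Any two choices of collar, extension of $\om$ and adapted $J$ are joined by a path, by convexity and~\eqref{e:cayley}.
\end{proof}

Applied to $\widehat W$, part (a) gives back $W$, since every $R\geq1$ works. Conversely, suppose that $X$ is a capped filling in which $\phi^*\om$ tames $J_Y$ along $D$, and that it gives $W$. Then $X=\widehat W$ after a dilation of the frame.

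\medskip\noindent\textbf{The ruling.}
Let $X$ be a capped filling, with canonical class $K$. The fibers of $u_m$ close to $F_\infty$ are embedded $J$--holomorphic spheres of square zero. Let $F$ be their class. By McDuff's theorem~\cite{McD,We}, $X$ is a symplectic blowup of a sphere bundle with fiber class $F$. The base is a sphere because $S\cdot F=1$. Thus $F^\perp$ has a basis consisting of $F$ and classes $e_j$ of disjoint exceptional spheres. For every tame $J$, the classes $e_j$ and $F-e_j$ are represented by connected, possibly reducible, rational $J$--curves. So is $F$, through every point.

We call $e$ \emph{exceptional} if $e^2=K\cdot e=-1$. The exceptional classes in $F^\perp$ are exactly the $e_j$ and the $F-e_j$.

Call an irreducible $J$--curve \emph{vertical} if it is orthogonal to $F$. By positivity of intersections, all components of the curves just mentioned are vertical. After replacing some $e_j$ by $F-e_j$ we may therefore assume $e_j\cdot S=0$. A nonempty sum $Z$ of vertical curves then has class $lF+\sum c_je_j$ with $l=Z\cdot S\geq0$, and
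\[
Z^2+K\cdot Z=-2l-\sum c_j(c_j+1)\leq-2 .
\]
Indeed, the value $0$ would force $l=0$ and all $c_j\leq0$, whereas $Z$ has positive area.

By adjunction, vertical curves are embedded spheres, and their connected finite unions are trees with normal crossings. The formula also shows that only finitely many have negative square, and that the others have class $F$. A vertical curve which meets a curve of class $F$ is contained in it. So the curves of class $F$, the \emph{fibers}, partition $X$. Finitely many are reducible, and the tails lie in reducible fibers.

Call $X$ \emph{minimal} if no exceptional class is orthogonal to all components of $D$.

\begin{lem}\label{l:min}
A $G$--filling $W$ is minimal if and only if $\widehat W$ is. Every $G$--filling is an equivariant blowup of a minimal one.
\end{lem}

\begin{proof}
A symplectic $(-1)$--sphere in $W$ gives an exceptional class orthogonal to $D$. Conversely, such a class lies in $F^\perp$, so it is represented by a $J$--curve. This curve misses $D$, because $D$ supports an ample divisor. A component on which $K$ is negative is a $(-1)$--sphere. For the $J$ constructed in Lemma~\ref{l:cap}(b), the maximum principle puts it in the interior of $W$.

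Two vertical $(-1)$--spheres which meet form a whole fiber, and a fiber meets $S$. Hence the $J$--holomorphic $(-1)$--spheres in $W$ form a finite, disjoint, invariant family. Blow them down equivariantly and use induction on $b_2$.
\end{proof}

The next argument combines a local modification of $J$, as in Sikorav~\cite{Si}, with the Thurston--Gompf construction~\cite{Go}.

\begin{prop}\label{p:int}
Every capped filling can be deformed to one in which $(X,J)$ is a projective surface. The deformation does not change the frame, the reducible fibers, or the areas of the classes in $F^\perp$.
\end{prop}

\begin{proof}
We first make $J$ integrable near the reducible fibers, leaving it unchanged near $F_\infty$. These fibers and $D$ form a curve with normal crossings. At each node choose coordinates in which the stabilizer acts linearly, the branches are the axes, and $J$ is standard at the origin. Using~\eqref{e:cayley} with a cutoff function, make $J$ standard near the node.

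Next let $E$ be a component of a reducible fiber. Give its normal bundle an invariant holomorphic structure extending the one now defined near the nodes. Choose an equivariant tubular neighborhood map which is holomorphic near the nodes and has complex linear differential along $E$. It defines an integrable structure near $E$, equal to $J$ along $E$ and near the nodes, and hence tame close to $E$. Patch it with $J$ by~\eqref{e:cayley}.

The new structure, still called $J$, has no new reducible fibers. A component of one would have negative square and be orthogonal to the components of the old ones, which span $F^\perp$.

Let $\pi\colon X\to B$ be the map to the space of fibers, which we identify with $S$. By automatic transversality~\cite{We}, $\pi$ is a smooth fiber bundle away from the reducible fibers. Near a reducible fiber $\pi$ is continuous, and it is holomorphic off that fiber. So it is holomorphic there. Thus $B$ has an invariant complex structure near the critical values. Extend it to an invariant complex structure $j$ on $B$.

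Over the regular values, uniformization of the fibers makes $X\setminus S'$ a complex line bundle with zero section $S$. Each $\bar\del$--operator on this bundle, with respect to $j$, defines an integrable complex structure on that part of $X$. These operators form an affine space on which $G$ acts affinely, and $J$ provides an invariant one near the critical values. By a partition of unity and averaging we get an invariant integrable structure $J'$ on $X$. It equals $J$ on the tangent spaces of the fibers and near the reducible fibers, and it makes $\pi$, $S$ and $S'$ holomorphic. In particular $J'$ is adapted.

Let $\sigma$ be an invariant area form on $B$. The form $\om+t\pi^*\sigma$ tames $J$ for all $t\geq0$. For large $t$ it also tames $J'$, because $J'=J$ on $\ker d\pi$. Now join $J$ to $J'$ by~\eqref{e:cayley}. The surface $(X,J')$ is projective because $D$ supports a divisor of positive square.
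\end{proof}

\medskip\noindent\textbf{Pairs and their coordinates.}
For the inductions below we must allow other chains.

\begin{defi}
A \emph{pair} is a smooth projective surface $X$, with an action of $G$ for which the complex structure is invariant, together with:
\begin{enumerate}
\item an invariant chain $D=A\cup S\cup F_\infty\cup S'\cup A'$ of smooth rational curves, where $A'=\emptyset$ if $G=G_0$;
\item an equivariant biholomorphism $\iota$ from the germ of $(Y,D)$ along $F_\infty$ to that of $(X,D)$;
\item an invariant set of two \emph{marks}, which are smooth points of $D$, one on each end component.
\end{enumerate}
The \emph{type} of the pair is the list of self--intersections along the arms. Minimality is defined as above.
\end{defi}

Marks always exist, since a compact group of affine maps has a fixed point. We keep the index $m$ for the sections, and number the components of $A$ upward and those of $A'$ downward from $m$. Let $-a_i$ be the square of the tail component of index $i$, and put
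\[
a_m=-S^2-S'^2-b_m .
\]
Define monomials $v_i$ by
\[
v_m=u_m,\qquad v_{m+1}=u_{m+1}u_m^{-S^2-b_m},\qquad v_{i-1}v_{i+1}=v_i^{a_i}.
\]
For the type of $Y$ we have $a_i=b_i$ and $v_i=u_i$. For any type we define configurations, and the action of $G$ on them, using $a_i,v_i$ in place of $b_i,u_i$.

Each component $C$ of an arm has a preferred coordinate. Call its inner node $\infty$, and its outer node or mark $0$. Suppose we are given nonzero elements $\lambda\in T^*_\infty C$ and $\mu\in N_\infty^*C$, where $N^*$ is the conormal bundle. Let $w\colon C\to\CP^1$ be the coordinate with $w(0)=0$, $w(\infty)=\infty$ and $d(1/w)=\lambda$ at $\infty$. Let $\sigma_C$ be the meromorphic section of $N^*C$ with $\sigma_C(\infty)=\mu$ and divisor $-C^2\cdot[0]$. Then
\begin{equation}\label{e:rec}
\lambda^+=(w^{C^2}\sigma_C)(0),\qquad \mu^+=dw(0)
\end{equation}
are data of the same kind for the next component. Using $\iota$, start with $(d(1/u_m),du_{m-1})$ on $S$ and with $(d(1/u_m),du_{m+1})$ on $S'$.

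Let $w_i$ be the resulting coordinate on the tail component of index $i$. The coordinates on $S$ and $S'$, viewed on the base of the ruling, differ by a constant. Let $w_m$ be their mean. On a toric chain of the given type the recursion yields $w_i=v_i$. The effect of rescaling the initial data depends only on the type. Hence \emph{$G$ acts on the $w_i$ as it does on the $v_i$}.

We record the effect of two operations.
\begin{enumerate}
\item[(B1)] Blowing up a node of an arm or a mark, and adding the exceptional curve to $D$, does not change the $w_l$ or $v_l$ of the old components. This is the same local calculation as in the toric case.
\item[(B2)] Let $f$ be monic of degree $d$ with $f(0)\neq0$. Blow up the roots of $f(w_i)$ on a tail component $C$, and replace $D$ by its strict transform. Then $w_l$ is multiplied by $f(0)^{\kappa_l}$ and $v_l$ by $v_i^{d\kappa_l}$. The integers $\kappa_l$ depend only on the type, and vanish unless $l$ lies beyond $i$ on the same arm.
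\end{enumerate}
Here and below, a multiple root means repeated blowups on the strict transform of the curve. To check (B2), note that $\sigma_C$ is replaced by $\sigma_Cw_i^d/f(w_i)$. So $\lambda^+$ is divided by $f(0)$ and $\mu^+$ is unchanged, while the next monomial is multiplied by $v_i^d$. The two changes then propagate by the same recursion.

\begin{lem}\label{l:frame}
Let $X$ be a pair of the type of $Y$, and let $\om$ tame its complex structure $J$. Consider the frames extending $\iota$ for which $J$ is adapted.
\begin{enumerate}
\item[(a)] Such frames exist, also in smooth families. One can arrange that $\phi^*\om$ tames $J_Y$ along $D$, and that $w_i\circ\phi=u_i$ on the tails outside arbitrarily small neighborhoods of the nodes.
\item[(b)] Any two such frames are joined by a path of such frames.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Identify each component $C$ of an arm, and its normal bundle, with their counterparts in $Y$ by matching $w$ and $\sigma_C$. These identifications are holomorphic and equivariant. By~\eqref{e:rec} they agree at the nodes with one another and with $d\iota$. Extend them by equivariant tubular neighborhoods with complex linear differential along $C$.

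Near each node, patch with an equivariant holomorphic map which has the same $1$--jet and preserves both branches, using $\iota$ at $F_\infty$. If the patching is done by a cutoff function in a small ball, in linearizing coordinates in which the branches are the axes, then it is $C^1$--small.

(b) Two frames differ by an equivariant germ $\psi$ of $(Y,D)$, which is the identity near $F_\infty$ and has complex linear differential at the nodes. We deform $\psi$ to the identity through such germs, working outward along an arm. Suppose $\psi$ is already the identity near the inner node of $C$. Take the toric chart $\C^2\ni(x,y)$ in which the rest of $C$ is $\{y=0\}$ and the next component, if any, is $\{x=0\}$. In this chart $G_0$ acts orthogonally on each factor.

Conjugating by $y\mapsto ty$ deforms $\psi$ to a map $(f(x),M(x)y)$, which is the identity for large $|x|$. Write $M=e^{i\theta}e^\Sigma$ with $\Sigma$ real symmetric and $\theta=0$ for large $|x|$. Scale $\theta$ and $\Sigma$ to zero.

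To deform $f$ we follow~\cite{EE}. Let $f_t$ be the diffeomorphism of $\C$ whose Beltrami coefficient is $t$ times that of $f$, normalized by $f_t(x)=x+O(1)$ and $f_t(0)=tf(0)$. Replace it by $x+\chi(|x|/R)(f_t(x)-x)$, where $\chi$ is a cutoff function and $R$ is large. This is a compactly supported isotopy from the identity to $f$.

All these steps are equivariant, by uniqueness. If the origin is a node, they preserve both axes and the complex linearity at the origin. Extend the isotopy over the rest of the arm by cutting off its generating vector field, and pass to the next component.
\end{proof}

\medskip\noindent\textbf{The structure of minimal pairs.}
We use the following standard facts about a reducible fiber of a ruled surface. It contains a $(-1)$--curve different from any given component of multiplicity one. A $(-1)$--curve in it meets at most two other components. Two $(-1)$--curves in it which meet form the whole fiber.

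Call a minimal pair \emph{basic} in either of two cases: the tails are empty, or they are two $(-2)$--curves which form a fiber together with one $(-1)$--curve meeting both.

Suppose the tails are empty. In a reducible fiber other than $F_\infty$, a $(-1)$--curve missing $S'$ must meet $S$. Contracting such curves repeatedly, we find that $X\setminus F_\infty$ is $\C\x\CP^1$, with coordinates $(w_m,x)$, blown up at the roots of a monic polynomial $f(w_m)$ on $S=\{x=0\}$. Here $S'=\{x=\infty\}$. Put $y=f(w_m)/x$.

The function $x$ is determined up to a constant by two properties: on a general fiber its divisor is $S-S'$, and $1/x$ is a defining function along $S'\setminus F_\infty$. The same holds for $y$ with $S$ and $S'$ exchanged. Comparing with $Y$ through $\iota$, and using the degrees of the normal bundles of $S$ and $S'$, we get
\begin{equation}\label{e:glue}
w_m=v_mg_1,\qquad x=v_{m-1}g_2,\qquad y=v_{m+1}g_3,
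\end{equation}
where the $g_j$ are holomorphic functions of $1/u_m$ with $g_j(0)\neq0$. In particular $\deg f=a_m$. Rescale $x$ so that all $g_j(0)=1$. Then $G$ acts on $(x,w_m,y)$ as on $(v_{m-1},v_m,v_{m+1})$.

The pair is recovered, by gluing with~\eqref{e:glue}, from $f$ and the \emph{auxiliary data}
\[
\log g_1,\qquad\log(g_2/g_3),\qquad w_m(\text{mark of }S).
\]
These are two germs vanishing at $0$ and a complex number. They are subject only to $G$--equivariance, which is a real linear condition not involving $f$.

In a basic pair of the second kind, contract the $(-1)$--curve joining the tails. We get the surface just described for a polynomial $w_mf(w_m)$ with $f(0)\neq0$. The tails become the two components of the fiber over $0$, and $\deg f=a_m-1$.

A \emph{chain blowup} has its center at a node of an arm, or at a smooth point of $D$ on an end component, and adds the exceptional curve to $D$. A \emph{feather blowup of index $i\neq m$} has its center at a smooth point of $D$ on the tail component of index $i$, and replaces $D$ by its strict transform. The blowups at the roots of $f$ above are the \emph{feather blowups of index $m$}.

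\begin{prop}\label{p:structure}
Disregarding marks, every minimal pair is obtained from a basic pair by $G$--orbits of chain blowups and of feather blowups on the tails.
\end{prop}

\begin{proof}
Consider a vertical $(-1)$--curve which either belongs to a tail, or lies outside $D$ and meets $D$ just once, on a tail. The curves in its $G$--orbit are disjoint. In the first case this holds because the tails are disjoint. In the second, two curves that met would form a fiber containing no tail. Contract the orbit. Then $D$ remains a chain and the pair remains minimal. Continue until there is no such curve.

Suppose a tail is left. Then $A\neq\emptyset$; let $\Phi$ be the fiber containing it. Since $\Phi$ is a tree, a component of $\Phi$ outside $D$ meets each tail at most once. It also misses $S$. Take a $(-1)$--curve in $\Phi$ missing $S'$. It meets $D$ and was not contracted, so it meets both tails. Hence $A'$ is nonempty and lies in $\Phi$, and some element of $G$ preserves $\Phi$ and exchanges the tails.

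Every $(-1)$--curve in $\Phi$ now joins the two tails, so there is only one. Contract it. The fiber is still reducible, so one of the two neighbors has become a $(-1)$--curve. By symmetry both have. They meet, so they form the whole fiber. Thus the pair was basic.
\end{proof}

Let $\FF_i$ be the set of exceptional classes which have product $1$ with the component of index $i$ and product $0$ with all other components of $D$. For $i=m$ the component meant is $S$. These classes lie in $F^\perp$. We claim that \emph{$\FF_i$ consists of the total transforms of the feather blowups of index $i$}.

For a basic pair this follows by inspecting the fibers. A further blowup, with exceptional class $e$, adds only $e$ and $F-e$ to the exceptional classes of $F^\perp$. The old classes keep their products with the old components of $D$ and are orthogonal to $e$. The class $F-e$ has nonzero product with a section and with a tail component. The class $e$ lies in $\FF_i$ for a feather blowup of index $i$, and has product $-1$ with the new component for a chain blowup. This proves the claim. It also shows that these blowups preserve minimality.

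Consequently $n_i=a_i-|\FF_i|$ is a zero tuple. It is $(0)$ or $(2,1,2)$ for a basic pair, it is unchanged by feather blowups, and it is blown up by chain blowups. We also have the following properties.
\begin{enumerate}
\item[(F1)] Each $e\in\FF_i$ has a unique effective representative, because the total transform contains no whole fiber. It meets the component of index $i$ in a single point, with a finite coordinate $w_i(e)$.
\item[(F2)] If $\al_i>1$ then $w_i(e)\neq0$. For $i\neq m$ the component has had both its nodes since its creation. For $i=m$ the basic pair is of the second kind.
\item[(F3)] If $e\neq e'$ in $\FF_i$ and $w_i(e)=w_i(e')$, then one of $\pm(e-e')$ is effective.
\end{enumerate}

For an invariant taming form $\om$ and $e\in\FF_i$, put
\[
h(e)=\begin{cases}\om(e)&i>m,\\ \om(e)-\om(F)/2&i=m,\\ -\om(e)&i<m.\end{cases}
\]
The group $G$ permutes $\bigsqcup\FF_i$, provided we let $g\notin G_0$ send $e\in\FF_m$ to $F-ge$. The map $e\mapsto(w_i(e),h(e))_i$ is equivariant, and it is injective by (F3). By (F2) its image is an invariant configuration, which we denote by $P(X,\om)$.

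The \emph{shadow} of a configuration is the tuple of the projections of its sets to $\C$, counted with multiplicity. The shadow of $P(X,\om)$ does not depend on $\om$, and we call it the shadow of $X$. Two invariant configurations with the same shadow lie in the same component of the space of invariant configurations. To see this, match their points on each vertical line in order of height and interpolate linearly.

\begin{prop}\label{p:family}
Fix a type, and let $P^t$, $0\leq t\leq1$, be a smooth path of invariant configurations. There is a smooth family of minimal pairs $X^t$ of this type with the shadows of the $P^t$. For $X^0$ and $X^1$ we may prescribe any minimal pairs of this type with the right shadows.
\end{prop}

\begin{proof}
Let $f_i$ be the monic polynomial whose roots are the shadow of $P_i^t$. We shall blow up these roots in families, as follows. Roots which coincide at some time have distinct heights. Near that time and place, blow them up in order of decreasing height if $i\geq m$, and of increasing height if $i<m$. Blowups at distinct points commute, so this defines a smooth family. We use induction on the length of $\n=\n(P^t)$.

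If $\n=(0)$, take the basic pairs with polynomial $f_m$ and interpolate the auxiliary data linearly. We must check that the elements of $G\setminus G_0$ act on the family. Locally, with the roots $\zeta_1,\zeta_2,\ldots$ ordered as above, the blowup is the closure of the graph of the functions
\[
x\Big/\prod_{l\leq j}(w_m-\zeta_l),\qquad j\geq0 .
\]
Exchanging $x$ and $y$ and reversing the order replaces these functions by their reciprocals, up to units. The elements of $G\setminus G_0$ do reverse heights, so they act.

If $\n=(2,1,2)$, do the same with $w_mf_m$ and blow up the node of the fiber over $0$. Choose invariant marks on the tails, with the prescribed values at $t=0,1$. This is possible by averaging, since a tail minus its node is an affine line. Then blow up the roots of $f_{m\pm1}$.

In all other cases $n_i=1$ for some $i\neq m$. In a minimal pair with this tuple, the component $C$ of index $i$ was created by a chain blowup, and no later chain blowup was centered on it. So we can contract the feathers of index $i$ first, and then $C$. This gives a minimal pair of a shorter type. If $C$ is an end component, its image becomes the new mark.

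Define $\overline P^t$ by deleting $P_i^t$ and, if $C$ is not an end component, dividing the first coordinates in each $P_l^t$ by $f_i(0)^{\kappa_l}$. In that case $\al_i>1$, so $f_i(0)\neq0$. Up to sign $f_i(0)$ is the product of the $d=\deg f_i$ roots, so it is an invariant value of the monomial $v_i^d$. By (B1) and (B2), $\overline P^t$ is therefore a path of invariant configurations for the shorter type. For the same reason, the contractions of the prescribed pairs have the shadows of $\overline P^0$ and $\overline P^1$.

Take the family given by induction, and recreate $C$ by blowing up the appropriate node or mark. If $C$ is an end component, choose marks on it as before. Finally blow up the roots of $f_i(w_i)$.
\end{proof}

\medskip\noindent\textbf{Invariance of the configuration.}

\begin{prop}\label{p:inv}
Let $X^0$ and $X^1$ be minimal projective capped fillings, provided with marks. If they are joined by a deformation, their configurations lie in the same component of $\PP^G_{p,q}$.
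\end{prop}

\begin{proof}
By Lemma~\ref{l:frame} we may assume that at both ends the coordinates $u_i\circ\phi^{-1}$ agree with $w_i$ at the points $w_i(e)$, for $i\neq m$. The sets $\FF_i$, the action of $G$ on them and the tuple $\n$ are homological, so they are constant in $t$. By Proposition~\ref{p:int}, at each time the reducible fibers and their areas are those of a pair. So (F1)--(F3) hold at all times. By uniqueness in (F1) and Gromov compactness, the point determined by $e\in\FF_i$ moves continuously. For $i\neq m$, reading this point in the coordinate $u_i\circ\phi_t^{-1}$ gives the required path of invariant sets $P_i$.

For $i=m$, let $B_t$ be the space of fibers, identified with $\CP^1$ through $S$ and the frame. The group $G$ acts on $B_t$ by homeomorphisms which depend continuously on $t$. The action is the linear one near $\infty$, but perhaps not elsewhere, so a further argument is needed. Fix $e\in\FF_m$, with stabilizer $H$, and let $\beta_t\in B_t$ be the fiber containing its representative. The point $(\beta_t,h_t(e))$ has stabilizer $H$ for every $t$.

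Let $\Omega$ be $\C\x\R$ if $\al_m=1$ and $\C^*\x\R$ otherwise. It suffices to show that the two points of $\Omega$ given by $e$ at $t=0,1$ lie over the same component of an orbit type stratum of $\Omega/G$. Indeed, these components are manifolds, and unordered configuration spaces of connected manifolds are connected.

The fixed space of $H$ is $U\x I$, for real subspaces $U\subset\C$ and $I\subset\R$. The points of $\Omega$ with stabilizer exactly $H$ form the complement of finitely many subspaces in $U\x I$, and only hyperplanes can disconnect it. Suppose a removed hyperplane is $U\x0$, or is $U'\x I$ with $U=\C$. Then it is fixed by an element of $G$ which acts on $U\x I$ as a reflection, so crossing it does not change the component in $\Omega/G$.

The remaining case is that $U$ is a line and $0\x I$ is removed. We must show that the two values of $w_m(e)$ lie on the same half--line of $U$. First we find a $G$--fixed point $o_t\in B_t\setminus\{\infty,\beta_t\}$, continuous in $t$, with $w_m(o_t)=0$ at $t=0,1$. If $\al_m>1$, take the fiber containing the tails. Otherwise some $g\notin H$ fixes $0\x I$ pointwise. It does not fix $U$ pointwise, so the image of $G$ in $O(2)$ contains a nontrivial rotation. By Ker\'ekj\'art\'o's theorem~\cite{Ko}, a compact group of homeomorphisms of the sphere is conjugate to a subgroup of $O(3)$. Hence $G$ has exactly one fixed point $o_t\neq\infty$, and by uniqueness it is continuous in $t$. It differs from $\beta_t$ because $g$ fixes $(o_t,h_t(e))$.

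Choose an element of $H$ acting on $\C$ as the reflection in $U$, and a point $\beta_\infty\in U$ close to $\infty$. The element fixes $\beta_t$ and $\beta_\infty$ for all $t$. It has two lifts to the connected double cover of $B_t\setminus\{o_t,\infty\}$. Exactly one lift fixes the points over $\beta_t$, and exactly one fixes the points over $\beta_\infty$. Whether these lifts coincide is independent of $t$. At $t=0,1$ they coincide exactly when $w_m(e)$ lies on the half--line of $\beta_\infty$.
\end{proof}

We can now finish the proof of the theorem. A smooth family of pairs of the type of $Y$ is equivariantly trivial as a family of manifolds. Each member has an invariant K\"ahler form, and taming is an open and convex condition. So the family carries invariant taming symplectic forms with any prescribed ends. Together with Lemma~\ref{l:frame}, this shows:
\begin{enumerate}
\item[$(*)$] Two projective capped fillings whose pairs are joined by a smooth family are joined by a deformation.
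\end{enumerate}

\medskip\noindent\textbf{Part (a).}
Proposition~\ref{p:family} gives a minimal pair $X$ of the type of $Y$ with the shadow of $P$. Choose an invariant K\"ahler form $\om$ and a frame as in Lemma~\ref{l:frame}(a). Let $W(P)$ be the $G$--filling given by Lemma~\ref{l:cap}(a). It is independent of the choices, by $(*)$ and Proposition~\ref{p:family} for a constant path. We have $X=\widehat{W(P)}$ up to deformation, so $W(P)$ is minimal by Lemma~\ref{l:min}.

To identify the manifold, forget the action and repeat the construction with the trivial group and $m=1$. This does not change the numbers $|\FF_i|$. Indeed, if $F_i$ is the polar divisor of $u_i$, then $e\mapsto F_i-e$ matches the classes defined using $C_i$ with those defined using $C_i'$.

Now contract $F_\infty$ to a curve of square zero, keeping $S$ and $S'$ disjoint. Make $S'^2=-1$ by elementary transformations at the nodes of that curve, and blow down $S'$. The complement of a regular neighborhood of the chain is unchanged. The chain now has squares $(1,1-b_1,-b_2,\ldots,-b_k)$. It is obtained from two lines in $\CP^2$ by the blowups which produce $\n(P)$ from $(0)$, together with $b_i-n_i$ blowups on its $i$--th curve. Since the group is trivial, we may move the centers of the latter into general position. This is Lisca's model for $W_{p,q}(\n(P))$, see~\cite[Section~4]{Li1} and~\cite{Li2}.

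\medskip\noindent\textbf{Part (b).}
The first assertion is in Lemma~\ref{l:min}. If $W$ is minimal, Proposition~\ref{p:int} deforms $\widehat W$ to a minimal projective capped filling $(X,\om)$. Choose marks. By $(*)$ and Lemma~\ref{l:cap}, $W$ is equivalent to $W(P(X,\om))$.

\medskip\noindent\textbf{Part (c).}
If $P$ and $P'$ lie in the same component, apply Proposition~\ref{p:family}, $(*)$ and Lemma~\ref{l:cap}(a). Conversely, suppose $W(P)$ and $W(P')$ are equivalent. By Lemma~\ref{l:cap}(b), the capped fillings used to define them are joined by a deformation. By Proposition~\ref{p:inv} their configurations lie in one component. These configurations have the shadows of $P$ and $P'$, so $P$ and $P'$ lie in that component too.\qed

\section{The proof of Theorem~\ref{t:q1}}\label{s:q1}

The reduction to minimal fillings follows from the proof of Lemma~\ref{l:min}, applied to the trivial group with a structure $J$ whose restriction to $W$ is $G$--invariant.

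Let $W$ be minimal. We now take $Y=V\cup D$ with $D=\CP^1$ and $D^2=p$. All of $\widehat N_{p,1}$ acts on this surface. Lemma~\ref{l:cap} holds with the same proof, and its part (a) needs only an orientation--preserving frame and $\om|_D>0$. Let $X=\widehat W$, with $J=J_Y$ near $D$. By McDuff~\cite{McD}, either $X$ is a symplectic sphere bundle over the sphere with $D$ as a section, or $p=4$ and $(X,D)$ is $\CP^2$ with a conic.

\medskip\noindent\textbf{Sphere bundles.}
Let $F$ be the fiber class. The classes having product $1$ with $D$ are $Z_a=F+a(D-pF)$, and
\[
Z_a^2=a(2-pa),\qquad Z_a^2+K\cdot Z_a=-2+pa(1-a).
\]
So $F$ is the only one of square zero, except that for $p=2$ there is a second fiber class $F'=D-F$. In that case we name the classes so that $\om(F)\leq\om(F')$.

A reducible $J$--curve of class $F$ has one component of class $Z_a$ with $a\neq0$, and its other components are orthogonal to $D$. Adjunction gives $a=1$. The rest has class $pF-D$, which generates $D^\perp$, so it is a single curve. Adjunction for that curve gives $p=2$, and its area is then $\om(F)-\om(F')\leq0$. This is impossible. Hence the curves of class $F$ form a smooth bundle $\pi\colon X\to D$.

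Suppose $G$ fixes $F$. Then $X\setminus D$ is an equivariant bundle of complex affine lines, and it has an invariant section by averaging. So $X$ is identified with the projective completion of the normal bundle of $D$, equivariantly and holomorphically on fibers. Through the frame, this completion is the minimal resolution of $Y$. As in Proposition~\ref{p:int}, adding a large multiple of $\pi^*\sigma$ makes $\om$ tame the complex structure of the resolution. It then deforms linearly to a K\"ahler form. By uniqueness of equivariant tubular neighborhoods, the frame deforms to the standard one. Thus $W$ is equivalent to the disk bundle with its linear action.

Otherwise $p=2$, and $G$ permutes $F$ and $F'$ through a nontrivial character $\delta$. The two areas are equal, so both classes give bundles, with projections $\pi$ and $\pi'$. The map $(\pi,\pi')\colon X\to D\x D$ is a diffeomorphism taking $D$ to the diagonal. It is equivariant when $g$ acts diagonally, followed by the exchange of the factors if $\delta(g)=-1$. The form $\pi^*\sigma+\pi'^*\sigma$ tames $J$, so $\om$ deforms linearly to it.

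Only the frame remains. Up to isotopy it is an equivariant isomorphism of oriented plane bundles from $\mathcal O(2)$ to the normal bundle $TD\otimes\delta$ of the diagonal. Polar decomposition makes it complex linear. It is then a holomorphic isomorphism times a function $e^\gamma$, and we deform $\gamma$ to its mean. So the frame is given by a nonzero $G$--fixed element of
\[
\operatorname{Hom}(\mathcal O(2),TD)\otimes\delta=\Lambda^2\C^2\otimes\delta .
\]
Such elements exist exactly when $\delta$ occurs in $\C\x0$. They are the nonzero vectors of a real vector space, so they form a connected set modulo sign. Exchanging the factors of $D\x D$ reverses the sign. Hence each such $\delta$ gives exactly one filling.

Different characters, including the trivial one, give inequivalent fillings, since $g_*=\ep(g)\delta(g)$ on $H_2(W)\cong\Z$. This proves the theorem for $p=2$. It also proves it for $p\neq2,4$, where $G_{p,1}$ preserves no line other than $0\x\R$.

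\medskip\noindent\textbf{The conic.}
Let $p=4$. The scalar $i\in\widetilde G$ has determinant $-1$, so the nontrivial characters in the statement are exactly those with $\delta(i)=-1$. If $W$ is the complement of a conic, its universal double cover is a minimal filling of $L(2,1)$, with an action of the group $\widetilde G/\{\pm1\}$ of all lifts. The deck transformation $i$ has no fixed point, so $\delta(i)=-1$ by the Lefschetz formula.

Conversely, if $\delta(i)=-1$ then $i$ acts on $D\x D$ by exchanging the factors. This action is free off the diagonal, and the quotient gives a $G$--filling of $L(4,1)$ with $b_2=0$. Equivalences lift and descend, so the case $p=4$ follows from the case $p=2$.\qed

\end{document}
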